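\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\T}{\mathsf T}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\Oh}{\mathrm O}
\newcommand{\Ah}{A^{\mathrm h}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\numberwithin{equation}{section}
\title[Least order of bilateral Christoffel formulas]{The least order of Christoffel--Geronimus--Uvarov formulas on algebraic supports}
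\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The least order of a Christoffel-type determinant formula is computed for
bilateral rational transformations of mixed-type orthogonality on an algebraic
support of any dimension $s$. At every finite level it is an explicit dimension
count. One determinant of this order gives the normalized polynomials and their
kernel. No procedure valid for matrix-valued moments can invert matrices of
smaller total order, even if the original polynomials of all degrees are
available. This holds for general pairings on arbitrary supports, and for
balanced pairings, such as those given by measures, on integral supports.
Ma\~nas's upper bound $\Oh(n^{s-1})$ is sharpened to an asymptotic formula whose
constant counts zeros and poles along hypersurfaces. Its hypotheses on the
determinants and on the component degrees are replaced by necessary and
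sufficient conditions. For a scalar multiplier $P/Q$ in independent variables,
the constant depends on the degrees of the irreducible factors of $PQ$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The aim of this article is to determine how small a Christoffel-type determinant
can be. Such a determinant expresses the orthogonal polynomials of a transformed
pairing through those of the original one. Its order measures the linear algebra
that is left once the original problem has been solved.

We work in the setting of Ma\~nas~\cite{Manas}. Let $A=\CC[x_1,\ldots,x_M]/I$ have
dimension $s\ge1$ and total quotient ring $K$. A \emph{pairing} $\beta$ is a
complex bilinear form on rows $f\in A^{1\times q}$ and columns
$g\in A^{p\times1}$. It is \emph{balanced} if $\beta(af,g)=\beta(f,ag)$ for all
$a\in A$, as happens for $\int f\,\mathrm d\mu\,g$. Given $L_0,L_1\in\Mat_q(A)$
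and $R_0,R_1\in\Mat_p(A)$, the transformed pairing satisfies
\begin{equation}\label{eq:four}
 \widehat\beta(fL_1,R_1g)=\beta(fL_0,R_0g)\qquad\text{for all }f,g.
\end{equation}
The factors are \emph{regular} if their determinants are not zero divisors. In
that case put $S_L\coloneqq L_1^{-1}L_0$ and $S_R\coloneqq R_0R_1^{-1}$. By
\cite[Theorem~2.2]{Manas}, the solutions are
\begin{equation}\label{eq:solution}
 \widehat\beta(f,g)=\widetilde\beta(fS_L,S_Rg)+\nu(f,g),
\end{equation}
where $\widetilde\beta$ extends $\beta$ to rational vectors and the \emph{mass}
$\nu$ vanishes on $A^{1\times q}L_1\times R_1A^{p\times1}$.

A \emph{block} is a pair $(E,H)$ of polynomial row and column spaces of the same
finite dimension $N$. It is \emph{normal} if the Gram matrix $G$ of $\beta$ on
$E\times H$ is invertible. The transformed problem is to invert the Gram matrix
$\widehat G$ of $\widehat\beta$ on target spaces $X,Y$ of dimension $r\ge1$.

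For regular factors and a normal block, the main construction of \cite{Manas}
solves this problem with a determinant of order $N-r+s_L+s_R+h$. Here $s_L,s_R$
count the rational vectors adjoined to $E,H$, and $h$ is the rank of the mass on
the target spaces. The order is $\Oh(n^{s-1})$ at degree $n$ when the component
degrees on each side have bounded spread and there are $\Oh(n^{s-1})$
normalization conditions. These counts describe particular constructions. As is
pointed out in \cite{Manas}, a determinant can be shortened by first inverting
one of its blocks.

An intrinsic order appears when those inversions are counted too. An
\emph{elimination scheme} starts from the moments and from the inverse Gram
matrices of any finite number of original blocks. It adds and multiplies freely,
and its \emph{order} is the total order of the further matrices it inverts. Its
conclusion must remain true for matrix-valued moments, as is the case for
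formulas proved by block elimination. Subsection~\ref{sec:schemes} gives the
precise definition.

For a block $(E,H)$ and a unit $\varphi$ of $K$, define
\begin{equation}\label{eq:t}
\begin{gathered}
 X_\varphi\coloneqq\{f\in X:\varphi fS_L\in E\},\qquad
 Y_\varphi\coloneqq\{g\in Y:\varphi^{-1}S_Rg\in H\},\\
 t(E,H,\varphi)\coloneqq r+N-\dim X_\varphi-\dim Y_\varphi
   +\rank\bigl(\nu|_{X_\varphi\times Y_\varphi}\bigr).
\end{gathered}
\end{equation}

\begin{maintheorem}
Fix regular factors, a mass $\nu$, target spaces $X,Y$ and any family $\cF$ of
original blocks. Consider either of the following classes:
\begin{itemize}
\item[(G)] all pairings on an arbitrary support, with $\Bbbk\coloneqq\CC$;
\item[(B)] balanced pairings, with $\nu$ balanced, $A$ an integral domain and
$\Bbbk\coloneqq K$.
\end{itemize}
Put
\begin{equation}\label{eq:tstar}
 t_*\coloneqq\min\Bigl\{r,\ \min_{(E,H)\in\cF}\ \min_{\varphi\in\Bbbk^\times}
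 t(E,H,\varphi)\Bigr\}.
\end{equation}

\textup{(i)} There is an explicit matrix $T$ of order $t_*$, formed from moments
and from the kernel of at most one original block. When that block is normal,
the transformed problem is normal if and only if $\det T\ne0$. The entries of the
normalized polynomials and of the kernel are then bordered determinants of $T$
divided by $\det T$.

\textup{(ii)} Every elimination scheme that certifies normality of the
transformed problem has order at least $t_*$.
\end{maintheorem}

Since $s_L\ge r-\dim X_1$ and $s_R\ge r-\dim Y_1$, the number $t(E,H,1)$ never
exceeds the order in \cite{Manas}. Formula \eqref{eq:tstar} and the construction
behind it also settle the growth of the order.

Theorem~\ref{thm:singular} allows arbitrary factors. An order $\Oh(n^{s-1})$ is
available for all solutions of \eqref{eq:four} exactly when $\det L_0\det R_0$
vanishes on no component of dimension $s$. Theorem~\ref{thm:components} allows
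arbitrary component degrees on an integral support and computes $t_*$ up to
$\Oh(n^{s-1})$. Bounded spread is superfluous for diagonal factors and necessary
for factors with no vanishing minor. Theorem~\ref{thm:constant} gives the
coefficient of $n^{s-1}$. On a normal variety the exponent $s-1$ is sharp unless
the rational part of the transformation is a change of polynomial bases.

Measures in several variables show a feature that is absent on the line. For a
scalar multiplier $P/Q$ in lowest terms on $\CC^s$, with total-degree blocks,
Corollary~\ref{cor:scalar} gives
\begin{equation}\label{eq:kappa}
 t_*=\frac{\kappa\,n^{s-1}}{(s-1)!}+\Oh(n^{s-2}),\qquad
 \kappa\coloneqq\min_{PQ=W_1W_2}\max\{\deg W_1,\deg W_2\}.
\end{equation}
In the plane, on polynomials of degree at most $n\ge1$, the multiplier $1-x^2$
has least order $n+2$, while $1-x^2-y^2$ has least order $2n+1$.

\subsection*{Relation to previous work and organization}

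The classical formulas are those of Christoffel and Uvarov
\cite{Christoffel,Uvarov}. On the line, matrix, multiple and mixed-type versions
are given in \cite{Matrix,KV,MR}. The multivariate scalar formulas are due to
Ariznabarreta and Ma\~nas~\cite{AM}. The closest work is \cite{Manas}. Our upper
bound refines its block elimination and uses two ideas that appear there in
special cases: a Gram block fixed by the functional equation
\cite[Proposition~6.5]{Manas}, and the rank of the mass on an overlap
\cite[Theorem~7.2]{Manas}. Formulas of half the classical order are familiar on
the line from averages of characteristic polynomials \cite{SF,BDS,Delvaux}. They
correspond to suitable choices of $\varphi$ and of the original block.

The lower bound uses tools from noncommutative algebra. Linearization of
noncommutative expressions goes back to Higman~\cite{Higman}; see also
\cite{Cohn}. The main step of Lemma~\ref{lem:locus} is a case of the
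Singularit\"atstellensatz of Klep and Vol\v ci\v c~\cite[Theorem~A]{KlV}, and the
proof included here uses their algebraization trick. Property \eqref{eq:generic}
is Eisenbud's $1$-genericity \cite{EisenbudLinear}. Reutenauer~\cite{Reutenauer}
proved that the entries of the inverse of a generic $r\times r$ matrix need $r$
nested inversions. In our problem the matrix may be structured, and the inverses
of closely related matrices are given. Lemma~\ref{lem:cost} is what controls
their use.

Section~\ref{sec:data} defines the data and the schemes.
Section~\ref{sec:upper} proves part (i) of the main theorem, and
Section~\ref{sec:lower} proves part (ii). Section~\ref{sec:growth} treats the
growth of the order, and Section~\ref{sec:scalar} the scalar specializations.

\section{Pairings, data and elimination schemes}\label{sec:data}

A lower bound requires a definition of the formulas to which it applies. We first
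reduce all the problems to the inversion of $\widehat G$, and then specify what a
formula may do.

\subsection{Normalized problems and kernels}

Stack a basis of $X$ into $\boldsymbol f$ and juxtapose a basis of $Y$ into
$\boldsymbol g$, so that
$\widehat G=\widehat\beta(\boldsymbol f,\boldsymbol g)$. In the right normalized
problem of \cite{Manas}, one is given a column space $Y^+$ of dimension $r+k$ and
a surjection $\lambda:Y^+\to\CC^k$. One seeks $k$ columns $\widehat a$ in $Y^+$
with $\widehat\beta(X,\widehat a)=0$ and $\lambda(\widehat a)=I_k$.

Take $Y\coloneqq\ker\lambda$ and any columns $\boldsymbol y$ with
$\lambda(\boldsymbol y)=I_k$. Writing
$\widehat a=\boldsymbol y+\boldsymbol gc$ shows that there is a unique solution
exactly when $\widehat G$ is invertible. The solution and the reproducing kernel
are
\begin{equation}\label{eq:answers}
 \widehat a=\boldsymbol y-\boldsymbol g\,\widehat G^{-1}
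   \widehat\beta(\boldsymbol f,\boldsymbol y),\qquad
 \widehat K(z,w)=\boldsymbol g(z)\widehat G^{-1}\boldsymbol f(w).
\end{equation}
The left problem is obtained by transposition. Thus $k$ plays no further role.

\subsection{Three classes of data}

In classes (G) and (B) the mass is fixed. A \emph{scalar datum} is a rational
pairing
\[
 \widetilde\beta\in\Omega\coloneqq
 \operatorname{Hom}_\CC\bigl(K^{1\times q}\otimes_\Bbbk K^{p\times1},\CC\bigr).
\]
It determines $\beta$ by restriction and $\widehat\beta$ by
\eqref{eq:solution}. Its values $\widetilde\beta(f,g)$ are the \emph{moments}.
For arbitrary factors we also use a third class (S). There $\Omega$ is the vector
space of all solutions $(\beta,\widehat\beta)$ of \eqref{eq:four}, and the moments
are the values of both pairings.

A \emph{datum of size $l$} is an element of $\Omega\otimes\Mat_l(\CC)$. Its
moments are $l\times l$ matrices. Complex constants, including the values of
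$\nu$, are then read as multiples of $I_l$. A \emph{pencil} is a square matrix
whose entries are linear combinations of $1$ and of moments. It is
\emph{nonsingular} if it is invertible at some scalar datum. Both $G$ and
$\widehat G$ are pencils.

In (G) and (B), a tensor product of nonzero vectors over the field $\Bbbk$ is
nonzero. Hence
\begin{equation}\label{eq:generic}
 \beta(f,g)\text{ and }\widehat\beta(f,g)\text{ are nonconstant on }\Omega
 \text{ whenever }f\ne0\text{ and }g\ne0.
\end{equation}
It follows that $G$ and $\widehat G$ are nonsingular. Indeed, let $u,v$ be left
and right null vectors of an element of maximal rank in a linear space of
matrices. Then $uBv=0$ for every $B$ in that space, since otherwise adding a
small multiple of $B$ would raise the rank. By \eqref{eq:generic}, the linear
parts of $G$ and $\widehat G$ are therefore nonsingular, and so are the pencils
themselves.

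\subsection{Elimination schemes}\label{sec:schemes}

An \emph{elimination scheme} consists of finitely many blocks of $\cF$ and square
matrices $T_1,\ldots,T_J$. Each entry of $T_j$ is a polynomial with complex
coefficients in the following noncommuting quantities: the moments, the entries
of the inverse Gram matrices of the chosen blocks, and the entries of
$T_1^{-1},\ldots,T_{j-1}^{-1}$. The \emph{order} of the scheme is the sum of the
orders of the $T_j$.

The scheme \emph{succeeds} at a datum if the chosen Gram matrices and
$T_1,\ldots,T_J$ are in turn invertible there. It \emph{certifies normality} if
it succeeds at some scalar datum, and if $\widehat G$ is invertible at every
datum, of any size, at which it succeeds.

A \emph{reduced matrix} is a scheme with one matrix $T$ such that
$\dim\ker T=\dim\ker\widehat G$ at every datum for which the chosen blocks are
normal. In (G) and (B) it certifies normality, because finitely many nonsingular
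pencils are invertible at a common scalar datum.

\begin{remark}[Scope of the definition]
Values and derivatives of the monic original polynomials and of their kernels,
their norms and inverse norms, and their second-kind functions are all allowed
as entries. In particular, the reduced systems of \cite[Theorem~3.3]{Manas},
written with fixed constraint functionals, are schemes that certify normality.
Nodes or pivots may be chosen to suit a given datum, since success is required
at only one datum.

A scheme that computes the kernel also certifies normality. Suppose that the
entries of $\widehat G^{-1}$ are polynomials in the quantities it produces, on a
Zariski dense set of moment values of each size. Multiplying by $\widehat G$
gives a rational identity, which then holds wherever the scheme succeeds.

Some requirement beyond scalar data is unavoidable, for otherwise the
$1\times1$ matrix $[\det\widehat G]$ would qualify. Validity in every size
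prevents a determinant from being hidden inside an entry.
\end{remark}

\section{Reduced matrices from a common Gram block}\label{sec:upper}

The construction uses a rectangular submatrix shared by $G$ and $\widehat G$.
This submatrix is never inverted. We begin with the simplest case.

\subsection{A scalar calculation in several variables}\label{sec:example}

Let $A=\CC[x_1,\ldots,x_s]$ and $\widehat\mu=P\mu$, with $P$ squarefree of degree
$a$. Let $F_n$ be the space of polynomials of degree at most $n$, and assume that
$\mu$ is normal on $F_n$, with kernel $K_n$. The operator on $F_n$ that sends $f$
to the polynomial $z\mapsto\mu[K_n(z,\cdot)Pf]$ has matrix $G^{-1}\widehat G$. On
$F_{n-a}$ it is multiplication by $P$, whatever $\mu$ may be. Its determinant is
therefore a constant multiple of that of the induced map
$F_n/F_{n-a}\to F_n/PF_{n-a}$.

Let $m_1,\ldots,m_t$ be the monomials of degree greater than $n-a$ and at most
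$n$. By the Nullstellensatz, there are zeros $z_1,\ldots,z_t$ of $P$ whose
evaluations are coordinates on $F_n/PF_{n-a}$. We obtain
\begin{equation}\label{eq:example}
 \frac{\det\widehat G}{\det G}
 =c\,\det\bigl[\mu[K_n(z_i,\cdot)Pm_j]\bigr]_{i,j\in\{1,\ldots,t\}},
 \qquad t=\dim F_n-\dim F_{n-a},
\end{equation}
with $c\ne0$ independent of $\mu$. Corollary~\ref{cor:scalar} will show that this
order cannot be lowered when $P$ is irreducible.

\subsection{The construction for prescribed spaces}

Let $\sP$ be a pencil of order $N$. A \emph{matching} for $\sP$ consists of
subspaces $U\subset\CC^{1\times N}$ and $V\subset\CC^{N\times1}$, and linear maps
$\pi_L:U\to X$ and $\pi_R:V\to Y$, such that
\begin{equation}\label{eq:matching}
 u\,\sP\,v=\widehat\beta(\pi_Lu,\pi_Rv)\qquad(u\in U,\ v\in V)
\end{equation}
identically on $\Omega$. Being affine, the identity then holds in every size. The
\emph{cost} of the matching is
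\[
 r+N-\dim U-\dim V.
\]
The matching is \emph{injective} if both maps are. For $\sP=G$ we regard $U,V$ as
subspaces of $E,H$.

Given an injective matching for $G$, put $a\coloneqq\dim U$ and
$b\coloneqq\dim V$. Choose bases of $E,H$ that start with bases of $U,V$, and
bases of $X,Y$ that start with their images. Then
\[
 G=\begin{bmatrix}G_{1,1}&G_{1,2}\\G_{2,1}&G_{2,2}\end{bmatrix},\qquad
 \widehat G=\begin{bmatrix}G_{1,1}&\widehat G_{1,2}\\
  \widehat G_{2,1}&\widehat G_{2,2}\end{bmatrix},
\]
with the same $a\times b$ block $G_{1,1}$. Let $t=r+N-a-b$ be the cost. Define
matrices of sizes $N\times t$, $t\times N$ and $t\times t$ by
\[
 B\coloneqq\begin{bmatrix}\widehat G_{1,2}&0\\0&I_{N-a}\end{bmatrix},\qquad
 C\coloneqq\begin{bmatrix}\widehat G_{2,1}&0\\0&I_{N-b}\end{bmatrix},\qquad
 D\coloneqq\begin{bmatrix}\widehat G_{2,2}&0\\0&0\end{bmatrix}.
\]

\begin{proposition}[The reduced matrix of a matching]\label{prop:reduced}
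In each of the three classes, $T\coloneqq D-CG^{-1}B$ is a reduced matrix of
order $t$, and $\det\widehat G=\pm\det G\det T$. When $G$ and $T$ are invertible,
$\widehat G^{-1}$ is a fixed submatrix of
\begin{equation}\label{eq:inverse}
 \begin{bmatrix}G^{-1}&0\\0&0\end{bmatrix}
 +\begin{bmatrix}-G^{-1}B\\I_t\end{bmatrix}T^{-1}
  \begin{bmatrix}-CG^{-1}&I_t\end{bmatrix}.
\end{equation}
For scalar data, every entry of $\widehat a$ and $\widehat K$ is a determinant of
order $t+1$ bordering $T$, divided by $\det T$.
\end{proposition}

\begin{proof}
The matrix $T$ is the Schur complement of $G$ in
\[
 \sQ\coloneqq\begin{bmatrix}G&B\\C&D\end{bmatrix}
 =\begin{bmatrix}
 G_{1,1}&G_{1,2}&\widehat G_{1,2}&0\\
 G_{2,1}&G_{2,2}&0&I_{N-a}\\
 \widehat G_{2,1}&0&\widehat G_{2,2}&0\\
 0&I_{N-b}&0&0
 \end{bmatrix}.
\]
Hence $\ker\sQ\simeq\ker T$, $\det\sQ=\det G\det T$, and \eqref{eq:inverse} is
$\sQ^{-1}$. Expansion along the last block row and column gives
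$\det\sQ=\pm\det\widehat G$.

The equation $\sQ[y_1;y';y_2;y'']=[\xi_1;0;\xi_2;0]$ is equivalent to
\[
 y'=0,\qquad y''=-G_{2,1}y_1,\qquad \widehat G[y_1;y_2]=[\xi_1;\xi_2].
\]
Thus $\ker\sQ\simeq\ker\widehat G$, and $\widehat G^{-1}$ occupies the first and
third block rows and columns of $\sQ^{-1}$. These steps are valid in every size.
Finally, \eqref{eq:answers} and \eqref{eq:inverse} write each required entry as
\[
 c+uT^{-1}v=\frac1{\det T}\det\begin{bmatrix}T&v\\-u&c\end{bmatrix},
\]
where $c,u,v$ involve no inverse other than $G^{-1}$.
\end{proof}

Each entry of $CG^{-1}B$ applies one linear functional to each variable of the
original kernel. The identity blocks give the equations of $U$ and $V$, which
express divisibility and degree conditions. The other blocks give second-kind
data and mass values.

The next lemma finds the best matchings for an original block. We use the
following elementary fact. If a form of rank $\eta$ on $X'\times Y'$ vanishes on
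a product of subspaces $X''\times Y''$, then
\begin{equation}\label{eq:isotropic}
 \dim X''+\dim Y''\le\dim X'+\dim Y'-\eta.
\end{equation}

\begin{lemma}[Matchings with an original block]\label{lem:blocks}
In class \textup{(G)} or \textup{(B)}, every $\varphi\in\Bbbk^\times$ gives an
injective matching for $G$ of cost $t(E,H,\varphi)$. Every matching for $G$ has
cost at least $\min\{r,\min_\varphi t(E,H,\varphi)\}$.
\end{lemma}

\begin{proof}
Let $Y'\coloneqq\{g\in Y_\varphi:\nu(X_\varphi,g)=0\}$. For $f\in X_\varphi$ and
$g\in Y'$, formula \eqref{eq:solution} gives
$\widehat\beta(f,g)=\beta(\varphi fS_L,\varphi^{-1}S_Rg)$. The spaces
$U=\varphi X_\varphi S_L$ and $V=\varphi^{-1}S_RY'$ therefore give an injective
matching of the stated cost.

Now take a matching of cost less than $r$. Then $\dim U+\dim V>N$, so both spaces
are nonzero. The constant and linear parts of \eqref{eq:matching} read
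\[
 \nu(\pi_Lu,\pi_Rv)=0,\qquad
 u\otimes_\Bbbk v=(\pi_Lu)S_L\otimes_\Bbbk S_R(\pi_Rv).
\]
For nonzero $u,v$, the second equality gives a unique $\varphi\in\Bbbk^\times$
with
\[
 u=\varphi(\pi_Lu)S_L,\qquad v=\varphi^{-1}S_R(\pi_Rv).
\]
The first relation shows that $\varphi$ does not depend on $v$, and the second
that it does not depend on $u$. Hence $\pi_L,\pi_R$ embed $U,V$ in
$X_\varphi,Y_\varphi$. The mass vanishes on the product of the images, so
\eqref{eq:isotropic} shows that the cost is at least $t(E,H,\varphi)$.
\end{proof}

Part (i) of the main theorem follows. If $t_*=r$, take $T=\widehat G$. Otherwise
apply Proposition~\ref{prop:reduced} to a minimizing block and a minimizing
$\varphi$.

\section{The lower bound}\label{sec:lower}

Throughout this section the class is (G) or (B). Write $\cost(\sP)$ for the least
cost of a matching for a pencil $\sP$. We shall encode a scheme by pencils and
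follow this number. It starts at $t_*$ or above, it is not lowered by sums and
products, and an inversion of order $t$ lowers it by at most $t$. Normality can
be certified only after it has reached zero.

\subsection{Triangular and bordered pencils}

\begin{lemma}[Behaviour of the cost]\label{lem:cost}
\textup{(i)} If $\sP$ is block upper triangular with nonsingular diagonal blocks
$\sP_i$, then $\cost(\sP)\ge\min_i\cost(\sP_i)$.

\textup{(ii)} If $\sQ$ is obtained by appending $t$ rows and $t$ columns to $\sP$,
then $\cost(\sQ)\ge\cost(\sP)-t$.

\textup{(iii)} The constant pencil $[1]$ has cost at least $r$.
\end{lemma}

\begin{proof}
(i) By induction it suffices to treat two diagonal blocks, of orders $N_1,N_2$.
Take a matching for $\sP$ and split its vectors as $u=[u_1\ u_2]$ and
$v=[v_1;v_2]$. Put
\[
 U_2\coloneqq\{u\in U:u_1=0\},\qquad V_1\coloneqq\{v\in V:v_2=0\}.
\]
Let $U_1$ be the space of first parts of elements of $U$, and $V_2$ the space of
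second parts of elements of $V$. Then $\dim U=\dim U_1+\dim U_2$ and
$\dim V=\dim V_1+\dim V_2$. Triangularity gives
\begin{equation}\label{eq:triangular}
 u\sP v=u_1\sP_1v_1\quad(v\in V_1),\qquad
 u\sP v=u_2\sP_2v_2\quad(u\in U_2).
\end{equation}
In particular $\widehat\beta(\pi_LU_2,\pi_RV_1)$ vanishes identically. By
\eqref{eq:generic}, either $\pi_LU_2=0$ or $\pi_RV_1=0$.

Suppose that $\pi_LU_2=0$. Then $\pi_L$ descends to $U_1$, and the first identity
in \eqref{eq:triangular} makes $(U_1,V_1)$ a matching for $\sP_1$. The second
shows that $\sP_2$ vanishes identically on $U_2\times V_2$. Since $\sP_2$ is
nonsingular, $\dim U_2+\dim V_2\le N_2$. Therefore
\[
 r+N_1-\dim U_1-\dim V_1\le r+N_1+N_2-\dim U-\dim V.
\]
If instead $\pi_RV_1=0$, then $(U_2,V_2)$ is a matching for $\sP_2$, while
$\sP_1$ vanishes on $U_1\times V_1$. The same count applies.

(ii) Restrict a matching for $\sQ$ to the vectors whose last $t$ coordinates
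vanish. The order falls by $t$ and each of the two dimensions by at most $t$.

(iii) A cost below $r$ would require $U=V=\CC$, and hence $\widehat\beta(f,g)=1$
identically for some $f,g$. This contradicts \eqref{eq:generic}.
\end{proof}

\subsection{Pencils that certify normality}

Matrix-valued data enter the proof only through the next lemma.

\begin{lemma}[Inclusion of singular loci]\label{lem:locus}
Let $\sQ$ be a nonsingular pencil. If $\widehat G$ is invertible at every datum,
of any size, at which $\sQ$ is invertible, then $\cost(\sQ)\le0$.
\end{lemma}

\begin{proof}
Let $\sQ$ have order $N$, and let $\sQ_0,\widehat G_0$ be the values of the two
pencils at a scalar datum where $\sQ$ is invertible. Choose a basis of the span
of the moments occurring in the two pencils, and subtract from each member its
value at that datum. This gives affine functions $\xi_1,\ldots,\xi_e$ with
\[
 \widehat G=\widehat G_0\Bigl(I-\sum_i\xi_i\mathsf A_i\Bigr),\qquad
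 \sQ=\sQ_0\Bigl(I-\sum_i\xi_i\mathsf B_i\Bigr).
\]
By linear independence, every tuple of $l\times l$ matrices is the value of
$(\xi_i)$ at a datum of size $l$.

Regard $\CC^r$ and $\CC^N$ as modules $\mathcal A$ and $\mathcal B$ over the free
algebra $\CC\langle\xi_1,\ldots,\xi_e\rangle$, acting through the $\mathsf A_i$
and the $\mathsf B_i$. If $Y'$ were a nonzero proper submodule of $\mathcal A$, a
nonzero row annihilating $\widehat G_0Y'$ would annihilate $\widehat GY'$
identically, against \eqref{eq:generic}. Thus $\mathcal A$ is simple. Since
$\widehat G$ is nonconstant, $\mathcal A$ is not the trivial module, on which all
$\xi_i$ act as zero.

We claim that $\mathcal A$ is a composition factor of $\mathcal B$. Otherwise the
density theorem gives a noncommutative polynomial acting as the identity on
$\mathcal A$, and as zero on the trivial module and on all composition factors of
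$\mathcal B$. A power $\theta$ of it has no constant term and satisfies
$\theta(\mathsf A)=I$ and $\theta(\mathsf B)=0$.

For each term $c\,\xi_{i_1}\cdots\xi_{i_j}$ of $\theta$, attach to a common vertex
a directed cycle with edge labels $i_1,\ldots,i_j$ and weights $c,1,\ldots,1$.
Let $\Xi_i$ be the weighted adjacency matrix of the edges labelled $i$. For any
tuple $\mathsf C$, the block of $I-\sum_i\Xi_i\otimes\mathsf C_i$ on the vertices
other than the common one is unitriangular. Its Schur complement is
$I-\theta(\mathsf C)$. At a datum with $\xi_i=\Xi_i$, the pencil $\sQ$ is
therefore invertible and $\widehat G$ is singular. This contradiction proves the
claim.

There is thus a submodule $V\subset\mathcal B$ and a surjective module map
$\pi_R:V\to\mathcal A$. Let $V_0$ be its kernel and put
$U\coloneqq\{u:u\sQ_0V_0=0\}$. For $u\in U$, there is a unique row $\pi_Lu$ with
\[
 u\sQ_0v=(\pi_Lu)\widehat G_0(\pi_Rv)\qquad(v\in V).
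\]
Replacing $v$ by $(I-\sum_i\xi_i\mathsf B_i)v$ gives \eqref{eq:matching}. Since
$\dim U=N-\dim V_0$ and $\dim V=r+\dim V_0$, this matching has cost zero.
\end{proof}

\subsection{The order of a scheme}

\begin{theorem}[Optimality]\label{thm:lower}
Every elimination scheme that certifies normality has order at least $t_*$.
\end{theorem}

\begin{proof}
Let $T_j$ have order $t_j$. We construct pencils $\sQ_1,\ldots,\sQ_J$ with two
properties.
\begin{itemize}
\item[(a)] Wherever the chosen Gram matrices and $T_1,\ldots,T_{j-1}$ are
invertible, $\sQ_j$ is invertible exactly when $T_j$ is, and then $T_j^{-1}$ is
the lower right block of $\sQ_j^{-1}$.
\item[(b)] $\cost(\sQ_j)\ge t_*-t_1-\cdots-t_j$.
\end{itemize}

Suppose that $\sQ_1,\ldots,\sQ_{j-1}$ have been constructed. Call a pencil
\emph{available} if it is block upper triangular and each diagonal block is
$[1]$, a chosen Gram matrix, or one of $\sQ_1,\ldots,\sQ_{j-1}$. These blocks are
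invertible at a scalar datum where the scheme succeeds. By
Lemmas~\ref{lem:blocks} and~\ref{lem:cost} and property (b), every available
pencil has cost at least $t_*-t_1-\cdots-t_{j-1}$.

Every entry of $T_j$ has the form $u\sP^{-1}v$, with $\sP$ available and $u,v$
constant. This is clear for constants and for entries of the inverse Gram
matrices, and it follows from (a) for entries of the earlier $T_i^{-1}$. A moment
$\xi$ is an entry of
$\bigl[\begin{smallmatrix}1&-\xi\\0&1\end{smallmatrix}\bigr]^{-1}$. Sums are
represented by direct sums of pencils, and products by
\[
 (u_1\sP_1^{-1}v_1)(u_2\sP_2^{-1}v_2)
 =\begin{bmatrix}u_1&0\end{bmatrix}
  \begin{bmatrix}\sP_1&-v_1u_2\\0&\sP_2\end{bmatrix}^{-1}
  \begin{bmatrix}0\\v_2\end{bmatrix}.
\]
A direct sum over all entries gives $T_j=C\sP^{-1}B$, with $\sP$ available and
$B,C$ constant. Put
\[
 \sQ_j\coloneqq\begin{bmatrix}\sP&B\\-C&0\end{bmatrix}.
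\]
The Schur complement of $\sP$ is $T_j$, which gives (a).
Lemma~\ref{lem:cost}(ii) gives (b).

Let $\sQ$ be the direct sum of $[1]$, the chosen Gram matrices and all the
$\sQ_j$. By (a), it is invertible exactly where the scheme succeeds.
Lemmas~\ref{lem:locus} and~\ref{lem:cost}(i) now give
\[
 0\ge\cost(\sQ)\ge t_*-t_1-\cdots-t_J.\qedhere
\]
\end{proof}

This completes the proof of the main theorem. For general pairings and a single
original block, the optimality of the reduced matrix can also be seen with
scalar data alone.

\begin{proposition}[Largest nullity]\label{prop:nullity}
In class \textup{(G)} with $\cF=\{(E,H)\}$, the largest value of
$\dim\ker\widehat G$ over scalar data with $G$ invertible is $t_*$.
\end{proposition}

\begin{proof}
The reduced matrix gives the upper bound. Put $a\coloneqq\dim X_1$ and
$b\coloneqq\dim Y_1$, and let $\nu_{1,1}$, of rank $\eta$, be the matrix of $\nu$
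on $X_1\times Y_1$. Use bases that start with bases of $X_1,Y_1$ and of their
images. The intersection of $E\otimes_\CC H$ with $XS_L\otimes_\CC S_RY$ is
$X_1S_L\otimes_\CC S_RY_1$. Hence $G$ and $\widehat G$ can be prescribed freely,
subject only to the relation $\widehat G_{1,1}=G_{1,1}+\nu_{1,1}$ between their
leading $a\times b$ blocks.

Put $\rho\coloneqq\max\{0,a+b-N-\eta\}=r-t_*$. Since $\rho+\eta\le\min\{a,b\}$, we
can choose $\widehat G_{1,1}$ of rank $\rho$ so that $G_{1,1}$ has rank
$\rho+\eta$. This rank is at least $a+b-N$, so $G_{1,1}$ can be completed to an
invertible matrix of order $N$. Setting the other blocks of $\widehat G$ equal to
zero gives nullity $r-\rho=t_*$.
\end{proof}

\section{Growth of the order: factors, components and support}\label{sec:growth}

Let $F_j\subset A$ consist of the classes of polynomials of degree at most $j$,
with $F_j=0$ for $j<0$, and put $H_A(j)\coloneqq\dim F_j$. For a multi-index
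$\boldsymbol u$, write $F_{\boldsymbol u}\coloneqq\bigoplus_iF_{u_i}$. We use two
standard facts on Hilbert functions. The function $H_A$ is strictly increasing
for $j\ge-1$ and is eventually a polynomial of degree $s$. For submodules
$\mathcal M'\subset\mathcal M\subset A^q$, the dimension of the image of
$\mathcal M\cap F_n^q$ in $\mathcal M/\mathcal M'$ is eventually a polynomial in
$n$, whose degree is the dimension of the support of $\mathcal M/\mathcal M'$.

For finite-dimensional subspaces put
\[
 \dist(W,W')\coloneqq\dim\bigl((W+W')/(W\cap W')\bigr).
\]
Columns are transposed into rows when convenient, so that $S_R^{\T}$ plays on the
right the role of $S_L$.

\subsection{Arbitrary factors}

Consider spaces indexed by $n\to\infty$ such that, for some $m=m(n)$,
\begin{equation}\label{eq:near}
 \dist(X,F_n^q)+\dist(E,F_n^q)+\dist(Y,F_m^p)+\dist(H,F_m^p)=\Oh(n^{s-1}).
\end{equation}
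This includes the spaces of \cite[Proposition~3.9]{Manas}. It implies
$m\asymp n$ and $N-r=\Oh(n^{s-1})$.

\begin{theorem}[The exact condition on the determinants]\label{thm:singular}
Let the four factors be arbitrary, and work in class \textup{(S)} with
$\cF=\{(E,H)\}$. Assume \eqref{eq:near}, and that each block $(E,H)$ is normal for
some scalar solution of \eqref{eq:four}. If $\det L_0\det R_0$ vanishes on no
irreducible component of dimension $s$, there are reduced matrices of order
$\Oh(n^{s-1})$. Otherwise there is $\varepsilon>0$ such that, for large $n$, every
reduced matrix has order at least $\varepsilon n^s$.
\end{theorem}

\begin{proof}
Assume the condition on the determinants, and let $c$ bound the degrees of the
four factors. The spaces
\[
 W_L\coloneqq\{f\in F_{n-c}^q:fL_0\in E,\ fL_1\in X\},\qquad
 W_R\coloneqq\{g\in F_{m-c}^p:R_0g\in H,\ R_1g\in Y\}
\]
have dimension $N+\Oh(n^{s-1})$. The kernel of $L_0$ is annihilated by
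$\det L_0$, so its support has dimension less than $s$. It therefore meets $W_L$
in dimension $\Oh(n^{s-1})$. The same holds for $R_0$, and so $R_0W_R$ has
codimension $\Oh(n^{s-1})$ in $H$.

If $f\in W_L\cap\ker L_1$, then \eqref{eq:four} gives $\beta(fL_0,R_0W_R)=0$. For
a solution with $G$ invertible, this confines $fL_0$ to a space of dimension
$\Oh(n^{s-1})$. Hence $W_L\cap\ker L_1$ also has dimension $\Oh(n^{s-1})$. Let
$W_L'$ be a complement in $W_L$ of the sum of its intersections with the two
kernels, and define $W_R'$ in the same way. By \eqref{eq:four}, the maps
$fL_0\mapsto fL_1$ on $W_L'L_0$ and $R_0g\mapsto R_1g$ on $R_0W_R'$ form an
injective matching of cost $\Oh(n^{s-1})$. Proposition~\ref{prop:reduced} applies.

Conversely, suppose that $\det L_0$ vanishes on a component of dimension $s$; the
case of $R_0$ is symmetric. The cokernel of $L_0$ then has support of dimension
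$s$. Thus $E'\coloneqq E\cap A^{1\times q}L_0$ has dimension at most
$r-\varepsilon n^s$ for large $n$.

Take a solution with $G$ invertible, and let $b(f,g)$ be the common value of the
two sides of \eqref{eq:four}. It depends only on the classes of $f$ modulo
$\ker L_0+\ker L_1$ and of $g$ modulo $\ker R_0+\ker R_1$. Let $\Pi$ be a linear
projection of the first quotient onto the image of $\{f:fL_0\in E\}$. The form
$b'(f,g)\coloneqq b(\Pi[f],g)$ has rank at most $\dim E'$.

The rule $(fL_0,R_0g)\mapsto b'(f,g)$ agrees with $\beta$ when $fL_0\in E'$. It
therefore extends to a pairing $\beta'$ that equals $\beta$ on
$E\times A^{p\times1}$. The rule $(fL_1,R_1g)\mapsto b'(f,g)$ extends, by zero on
complements, to a pairing $\widehat\beta'$ of rank at most $\dim E'$. The solution
$(\beta',\widehat\beta')$ has $G$ invertible and
$\dim\ker\widehat G\ge\varepsilon n^s$. The order of a reduced matrix is at least
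this nullity.
\end{proof}

For regular factors, the spaces $W_LL_1\subset X_1$ and $R_1W_R\subset Y_1$ are
orthogonal for every mass. Hence \eqref{eq:isotropic} and \eqref{eq:near} give,
uniformly in $\nu$,
\begin{equation}\label{eq:tone}
 t(E,H,1)=\Oh(n^{s-1}).
\end{equation}
In the rest of this section the factors are regular and the class is (G) or (B).

\subsection{Arbitrary component degree bounds}

When the component degrees are far apart, the order is governed by the nonzero
minors of the rational factors. For an invertible matrix $S$ over $K$, define
\[
 z(S;\boldsymbol u,\boldsymbol e)\coloneqq
 \min\Bigl\{\sum_{i\notin\mathcal I}H_A(u_i)+\sum_{j\in\mathcal J}H_A(e_j):
 |\mathcal I|=|\mathcal J|,\ \det S_{\mathcal I,\mathcal J}\ne0\Bigr\},
\]
where the empty minor equals one.

\begin{theorem}[Order for all multi-indices]\label{thm:components}
Let $A$ be an integral domain. Take $X=F_{\boldsymbol u}$, $Y=F_{\boldsymbol v}$,
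$E=F_{\boldsymbol e}$ and $H=F_{\boldsymbol h}$, with all indices in
$\{-1,\ldots,n\}$ and $n\ge1$. Put
\[
 \Theta\coloneqq r+N-z(S_L;\boldsymbol u,\boldsymbol e)
   -z(S_R^{\T};\boldsymbol v,\boldsymbol h).
\]
There is a constant $C$, depending only on $A$ and the factors, such that
\[
 \Theta\le\min_{\varphi\in\Bbbk^\times}t(E,H,\varphi)\le\Theta+Cn^{s-1}.
\]
\end{theorem}

\begin{proof}
Consider on $K^{1\times q}$ the $2q$ linear forms $f\mapsto f_i$ and
$f\mapsto(fS_L)_j$, with respective weights $u_i$ and $e_j$. Denote them by
$\ell_a$ and their weights by $w_a$. The forms indexed by $i\notin\mathcal I$ and
$j\in\mathcal J$ are a basis exactly when $|\mathcal I|=|\mathcal J|$ and
$\det(S_L)_{\mathcal I,\mathcal J}\ne0$. Thus
$z_L\coloneqq z(S_L;\boldsymbol u,\boldsymbol e)$ is the least value of
$\sum_{a\in\mathcal B}H_A(w_a)$ over all bases $\mathcal B$.

On $X_\varphi$, the form $\ell_a$ takes values in $F_{w_a}$ or in
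$\varphi^{-1}F_{w_a}$. Hence $\dim X_\varphi\le z_L$ for every $\varphi$. With the
same bound on the right, this proves the first inequality.

For the second, take a minimizing basis $\mathcal B$ and the dual rows $f^{(a)}$.
If $b\notin\mathcal B$ and $\ell_b(f^{(a)})\ne0$, then exchanging $a$ for $b$
gives another basis. Minimality forces $w_b\ge w_a$. Multiply the $f^{(a)}$ by a
nonzero element of $A$ so that they lie in $A^{1\times q}L_1$. All the values
$\ell_b(f^{(a)})$ then lie in some $F_c$, and one $c$ serves for the finitely many
bases. Consequently
\[
 \bigoplus_{a\in\mathcal B}F_{w_a-c}\,f^{(a)}\subset X_1\cap A^{1\times q}L_1.
\]
This subspace has dimension $z_L-\Oh(n^{s-1})$. The mass pairs it to zero with the
corresponding subspace of $Y_1$, and \eqref{eq:isotropic} completes the proof.
\end{proof}

Two cases show the role of the spread. First take $\cF=\{(X,Y)\}$. Let $\Delta_L$
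be the largest value of $H_A(u_i)-H_A(u_j)$ with $(S_L)_{i,j}\ne0$, and define
$\Delta_R$ from $\boldsymbol v$ and $S_R^{\T}$. A nonzero entry is a nonzero
minor, and a nonzero minor has a nonzero term in its expansion. Therefore
\[
 \max\{\Delta_L,\Delta_R\}\le t_*\le q\Delta_L+p\Delta_R+Cn^{s-1}.
\]
The order is $\Oh(n^{s-1})$ if and only if $\Delta_L$ and $\Delta_R$ are. This
holds at all multi-indices for diagonal factors, and at all suitably ordered
multi-indices for triangular factors.

Next suppose that no minor of $S_L$ vanishes. Then $z_L$ is the sum of the $q$
smallest of the $2q$ numbers $H_A(w_a)$, whose total is $r+N$. Since
$z(S_R^{\T};\boldsymbol v,\boldsymbol h)\le\min\{r,N\}$, we obtain
\[
 t_*\ge\tfrac12\bigl(\max_iH_A(u_i)-\min_iH_A(u_i)\bigr),
\]
even if $\cF$ contains the blocks of all multi-indices. If $n$ is the largest
target degree, then $\max_iu_i\asymp n$, and an order $\Oh(n^{s-1})$ forces the
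spread of $\boldsymbol u$ to be bounded.

\subsection{The leading constant}

Let $\Ah\coloneqq\bigoplus_jF_jx_0^j$ be the homogeneous coordinate ring of the
projective closure of the support. For an invertible matrix $S$ over $K$ and
fixed integer shifts $\boldsymbol u,\boldsymbol e$, consider the free graded
$\Ah$-modules
\[
 \mathcal E\coloneqq\bigoplus_nF_{n+\boldsymbol e}\,x_0^n,\qquad
 \mathcal X\coloneqq\bigoplus_nF_{n+\boldsymbol u}S\,x_0^n.
\]
If a nonzerodivisor $a$ clears the denominators of $S$ and $S^{-1}$, then $ax_0^j$
annihilates $(\mathcal E+\mathcal X)/(\mathcal E\cap\mathcal X)$ for large $j$.
This module therefore has a finite length $\ell_Z$ at the generic point of each
irreducible $(s-1)$-dimensional subvariety $Z$ of the projective closure, and
almost all these lengths vanish. Define
\[
 \delta(S;\boldsymbol u,\boldsymbol e)\coloneqq\sum_Z\ell_Z\deg Z.
\]
Let $\delta^\circ(S)$ be the part of this sum over the $Z$ not at infinity. It does
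not depend on the shifts.

If the local ring at $Z$ is a discrete valuation ring, then
$\ell_Z=\sum_i|\alpha_i|$. Here the $\alpha_i$ are the Smith exponents of
$\diag(w^{-u_i})\,S\diag(w^{e_j})$, and $w$ is a local equation of the hyperplane
at infinity. Thus $\delta$ counts zeros and poles. On the line, with zero shifts,
it is twice the McMillan degree.

The leading coefficient of a Hilbert polynomial is the sum of such lengths times
degrees, divided by $(s-1)!$; see \cite[Section~I.7]{Hartshorne}. Hence
\begin{equation}\label{eq:expansion}
 \dist(F_{n+\boldsymbol e},F_{n+\boldsymbol u}S)
 =\frac{\delta(S;\boldsymbol u,\boldsymbol e)}{(s-1)!}\,n^{s-1}+\Oh(n^{s-2}).
\end{equation}
The remaining difficulty is that the best $\varphi$ may change with $n$.

\begin{theorem}[Sharp growth]\label{thm:constant}
Let $\cF=\{(E,H)\}$ and assume that, for a fixed $c$,
\begin{equation}\label{eq:sandwich}
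 F_{n-c}^q\subset X,E\subset F_{n+c}^q,\qquad
 F_{m-c}^p\subset Y,H\subset F_{m+c}^p.
\end{equation}

\textup{(i)} For every mass, $t_*=\Oh(n^{s-1})$ and
\[
 t_*\ge\min_{\varphi\in\Bbbk^\times}
 \frac{\delta^\circ(\varphi S_L)\,n^{s-1}
   +\delta^\circ(\varphi^{-1}S_R^{\T})\,m^{s-1}}{2(s-1)!}-\Oh(n^{s-2}).
\]

\textup{(ii)} Let $X=F_{n+\boldsymbol u}$, $E=F_{n+\boldsymbol e}$,
$Y=F_{m+\boldsymbol v}$ and $H=F_{m+\boldsymbol h}$, with fixed shifts. Suppose
that $\nu=0$, or that the zero set of the ideal
$\mathfrak c\coloneqq(\det L_0\det R_0,\ \det L_1\det R_1)$ has dimension at most
$s-2$. Then
\[
 t_*=\min_{\varphi\in\Bbbk^\times}
 \frac{\delta(\varphi S_L;\boldsymbol u,\boldsymbol e)\,n^{s-1}
  +\delta(\varphi^{-1}S_R^{\T};\boldsymbol v,\boldsymbol h)\,m^{s-1}}{2(s-1)!}
 +\Oh(n^{s-2}).
\]
The implied constants depend only on $A$, the factors and $c$. For $s=1$, the
condition on $\mathfrak c$ means $\mathfrak c=A$, and the error terms vanish for
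large $n$.
\end{theorem}

\begin{proof}
By \eqref{eq:tone}, $t_*=\min_\varphi t(E,H,\varphi)=\Oh(n^{s-1})$ for large $n$.
Removing the mass term from \eqref{eq:t} leaves
\[
 t_0(\varphi)\coloneqq\tfrac12\dist(E,\varphi XS_L)
   +\tfrac12\dist(H,\varphi^{-1}S_RY)\le t(E,H,\varphi).
\]
The first two steps concern class (B). In class (G) one may take $\varphi=1$.

\medskip\noindent\textbf{A minimizer of $t_0$ has bounded degree.}
Let $\varphi$ minimize $t_0$ and put $n'\coloneqq n+c$. Since
$r-\dim X_\varphi\le t_0(\varphi)\le t_0(1)$, the space $X_\varphi$ has
codimension $\Oh(n^{s-1})$ in $F_{n'}^q$. Let $\sigma$ be a nonzero entry in the
first row of $S_L$, and put $\psi\coloneqq\varphi\sigma$. The rows of $X_\varphi$
supported in the first component show that
\[
 W\coloneqq\{y\in\Ah_{n'}:\psi y\in\Ah\}
\]
has codimension at most $Cn^{s-1}$ in $\Ah_{n'}$, for a constant $C$.

Fix a Noether normalization $\mathcal S\subset\Ah$ generated by $s+1$ linear
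forms. Fix homogeneous elements $\epsilon_i\in\Ah$ forming a basis of the
fraction field of $\Ah$ over that of $\mathcal S$, and a nonzero form
$\gamma\in\mathcal S$ with $\gamma\Ah\subset\bigoplus_i\mathcal S\epsilon_i$.
Write $\gamma\psi=\sum_i\psi_i\epsilon_i$, and let $b\in\mathcal S$ be the least
common denominator of the $\psi_i$.

Every $y\in W\cap\mathcal S$ satisfies $y\psi_i\in\mathcal S$ for all $i$, so $b$
divides $y$. For large $n$ there is a nonzero such $y$. Hence $b$ is a form and
\[
 \binom{n'+s}{s}-\binom{n'-\deg b+s}{s}
 =\dim(\mathcal S/b\mathcal S)_{n'}\le Cn^{s-1}.
\]
The left side increases with $\deg b$, so $\deg b\le C(s-1)!+1$ for large $n$.
Finally, $b\gamma\psi$ is an element of $\Ah$ of the same degree as $b\gamma$.
Thus $\varphi$ is a quotient of two elements of $F_{c_1}$, with $c_1$ independent
of $n$.

\medskip\noindent\textbf{Uniformity in $\varphi$.}
Let $\varphi=a_1/a_2$ with $a_1,a_2\in F_{c_1}$, and let $d\in A$ clear the
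denominators of $S_L$. For fixed shifts,
\[
 \dim(F_{n+\boldsymbol e}+\varphi F_{n+\boldsymbol u}S_L)
 =\dim(a_2dF_{n+\boldsymbol e}+a_1F_{n+\boldsymbol u}dS_L).
\]
This is the Hilbert function of the image of a homogeneous map between two fixed
free graded modules, whose matrix depends linearly on $(a_1,a_2)$. By graded
generic freeness \cite[Theorem~14.4]{Eisenbud}, the Hilbert function of its
cokernel is constant on a dense open subset of each irreducible set of
parameters. Noetherian induction shows that only finitely many Hilbert functions
occur. The same holds on the right.

The error in \eqref{eq:expansion} is therefore uniform over these $\varphi$. So
are the errors in the corresponding expansions for
$\mathcal E/(\mathcal E\cap\mathcal X)$ and
$\mathcal X/(\mathcal E\cap\mathcal X)$.

\medskip\noindent\textbf{The lower bounds.}
Applying \eqref{eq:expansion} to a minimizer of $t_0$ gives the lower bound in
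(ii). For (i), put $S\coloneqq\varphi S_L$. From \eqref{eq:sandwich},
\[
 \dist(E,XS)\ge
 \dim\frac{F_{n-c}^q}{F_{n-c}^q\cap F_{n+c}^qS}
 +\dim\frac{F_{n-c}^qS}{F_{n-c}^qS\cap F_{n+c}^q}.
\]
The two terms are Hilbert functions of modules of the types just mentioned. At a
subvariety $Z$ not at infinity, their lengths are independent of the shifts and
add up to $\ell_Z$. Their sum is thus at least
$\delta^\circ(S)n^{s-1}/(s-1)!-\Oh(n^{s-2})$. The same estimate on the right
proves (i).

\medskip\noindent\textbf{The upper bound in (ii).}
The pairs of values of $\delta$ in the statement form a subset of $\mathbb N^2$,
which has finitely many minimal elements. The minimum is therefore attained on a
fixed finite set of $\varphi$. By \eqref{eq:expansion}, it remains to prove that
the mass term is $\Oh(n^{s-2})$ for each fixed $\varphi$, under the condition on
$\mathfrak c$.

Let $\mathcal M_L$ be the module of polynomial rows $f$ with $\varphi fS_L$
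polynomial, and $\mathcal M_R$ that of polynomial columns $g$ with
$\varphi^{-1}S_Rg$ polynomial. We claim that
$\nu(\mathfrak c\mathcal M_L,\mathfrak c\mathcal M_R)=0$.

In class (G), the row $fL_1^{-1}=(fS_L)L_0^{-1}$ becomes polynomial on
multiplication by $\det L_1$ or by $\det L_0$. Hence
$\mathfrak c\mathcal M_L\subset A^{1\times q}L_1$, and likewise
$\mathfrak c\mathcal M_R\subset R_1A^{p\times1}$. In class (B), the same argument
applies to the tensor
\[
 fL_1^{-1}\otimes R_1^{-1}g
 =(\varphi fS_L)L_0^{-1}\otimes R_0^{-1}(\varphi^{-1}S_Rg).
\]
It places $\mathfrak cf\otimes g$ in $A^{1\times q}L_1\otimes_AR_1A^{p\times1}$,
where a balanced mass vanishes. This proves the claim.

The rank of $\nu$ on $X_\varphi\times Y_\varphi$ is consequently at most the sum
of the dimensions of the images of $X_\varphi$ in
$\mathcal M_L/\mathfrak c\mathcal M_L$ and of $Y_\varphi$ in
$\mathcal M_R/\mathfrak c\mathcal M_R$. These modules have supports of dimension
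at most $s-2$, so the rank is $\Oh(n^{s-2})$.
\end{proof}

Since $t(E,H,\varphi)\ge|N-r|$, a degree-ordered block can give an order
$\Oh(n^{s-1})$ only if it satisfies \eqref{eq:sandwich} for a bounded $c$. Part (i)
therefore remains true when $\cF$ consists of all degree-ordered blocks.

If $A$ is a normal domain, then $\delta^\circ(S)=0$ means that $S$ and $S^{-1}$ are
polynomial. In that case
\[
 t_*\asymp n^{s-1}
\]
for every mass, unless $\varphi S_L$ and $\varphi^{-1}S_R$ are both invertible over
$A$ for some $\varphi\in\Bbbk^\times$.

\section{Scalar specializations}\label{sec:scalar}

For scalar measures in independent variables, unique factorization makes the
minimum over $\varphi$ explicit. Take $A=\CC[x_1,\ldots,x_s]$, $q=p=1$ and $\nu=0$
in class (B). Let $X=Y=F_n$, let $\cF$ consist of all blocks $(F_j,F_j)$, and
write $S_LS_R=P/Q$ in lowest terms.

\subsection{Dependence on the factorization}

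\begin{corollary}[Least order for a scalar multiplier]\label{cor:scalar}
The order $t_*$ is the minimum of
\begin{equation}\label{eq:scalar}
 H_A(n)+H_A(j)-\sum_{i=1}^2H_A\bigl(\min\{n-\deg Q_i,\ j-\deg P_i\}\bigr)
\end{equation}
over $j\ge-1$ and over all factorizations $P=P_1P_2$, $Q=Q_1Q_2$. It satisfies
\eqref{eq:kappa}. If $Q=1$ and $P$ is irreducible of degree $a$, then
$t_*=H_A(n)-H_A(n-a)$ for every $n$, and \eqref{eq:example} is optimal.
\end{corollary}

\begin{proof}
Write $\varphi S_L=P_1/Q_1$ and $\varphi^{-1}S_R=P_2/Q_2$ in lowest terms, and put
$a_i\coloneqq\deg P_i$ and $b_i\coloneqq\deg Q_i$. Then
$X_\varphi=Q_1F_{\min\{n-b_1,\,j-a_1\}}$, and similarly for $Y_\varphi$. Thus
$t(F_j,F_j,\varphi)$ equals \eqref{eq:scalar}. A factor common to $P_1$ and $Q_2$,
or to $P_2$ and $Q_1$, can be removed by changing $\varphi$, and this does not
increase \eqref{eq:scalar}. We may therefore assume $P=P_1P_2$ and $Q=Q_1Q_2$. The
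value $j=-1$ gives $r$.

Since \eqref{eq:scalar} is at least $|H_A(j)-H_A(n)|$, only bounded values of
$e\coloneqq j-n$ matter as $n\to\infty$. The coefficient of $n^{s-1}/(s-1)!$ in
\eqref{eq:scalar} is then
\[
 \max\{b_1+e,a_1\}+\max\{b_2,a_2-e\}\ge\max\{a_1+b_2,\ a_2+b_1\},
\]
with equality at $e=a_1-b_1$. Every factorization of $PQ$ has the form
$(P_1Q_2)(P_2Q_1)$, which proves \eqref{eq:kappa}.

For irreducible $P$ and $Q=1$, expression \eqref{eq:scalar} equals
$H_A(n)-H_A(j-a)$ for $j\le n$, then $H_A(j)-H_A(j-a)$ for $n\le j\le n+a$, and
$H_A(j)-H_A(n)$ for $j\ge n+a$. It is nonincreasing up to $j=n$ and nondecreasing
afterwards.
\end{proof}

On the line all irreducible factors are linear, and $\kappa$ is half of
$\deg PQ$, rounded up. For $s\ge2$ it ranges up to $\deg PQ$. For example, take
two variables and four pairwise coprime linear factors. With tests in $F_n$, the
degree construction of \cite{Manas} has order $3n+8$, whereas \eqref{eq:scalar}
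gives $t_*=2n+1$ for large $n$.

\subsection{Comparison with the nullity}

One might hope to prove optimality for measures as in
Proposition~\ref{prop:nullity}, by finding an original functional, normal at all
levels, whose transform has nullity $t_*$. In several variables this is
impossible in general.

\begin{proposition}[A bound for the nullity]\label{prop:clifford}
Let $Q=1$ and $e\coloneqq\lceil\frac12\deg P\rceil$. If a scalar functional $\mu$
is normal on $F_{n+e}$, then $\dim\ker\widehat G\le H_A(n+e)-H_A(n)$.
\end{proposition}

\begin{proof}
Each monomial of $P$ is a product of two elements of $F_e$. Over $\CC$ we can
therefore write $P=\sum_ic_i^2$ with $c_i\in F_e$. Take Clifford matrices
$\Gamma_i$ of some order $l$, which anticommute and satisfy $\Gamma_i^2=I_l$. Then
$\Gamma\coloneqq\sum_ic_i\Gamma_i$ satisfies $\Gamma^2=PI_l$.

The pairing $(f,g)\mapsto\mu[fg]$ on rows and columns of length $l$ with entries
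in $F_{n+e}$ is nondegenerate. Its restriction to $F_n^l\Gamma\times\Gamma F_n^l$
has matrix $\widehat G\otimes I_l$. Both subspaces have codimension
$l(H_A(n+e)-H_A(n))$, and this codimension bounds the nullity of the restriction.
Division by $l$ gives the result.
\end{proof}

For an irreducible multiplier of even degree, the least order is thus
asymptotically at least twice the nullity of any such transform. This is why the
lower bound of Section~\ref{sec:lower} is based on matchings.

\begin{remark}[Integrality cannot be dropped in class (B)]\label{rem:reducible}
Take two disjoint lines, so that $A=\CC[z]\times\CC[z]$, and the multiplier
$(z^2-1,1)$. Use on both lines the polynomials of degree at most $n\ge2$ as
target, and those of degree at most $j$ as original blocks. All Gram matrices
split. The first line has a reduced matrix of order one, obtained from $j=n+1$,
and the second line is already solved at $j=n$. The whole problem therefore has a
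reduced matrix of order one.

In $t(E,H,\varphi)$, however, the first line contributes at least one for every
$j$, and at least two for $j=n$. The second contributes at least $|j-n|$. Hence
\eqref{eq:tstar}, with $\varphi$ ranging over the units of $K$, is at least two.
\end{remark}

\section{Conclusions}

Once every inversion is counted, a bilateral Christoffel--Geronimus--Uvarov
problem has a least order that does not depend on its representation. It is
attained by a single determinant built from a single original block. For general
pairings it is determined by the overlaps of the original spaces with the rational
images of the target spaces, and by the mass on those overlaps. For measures on an
integral support, the only further saving comes from moving a scalar rational
function between the two arguments.

Two cases are not given an exact value here. For balanced pairings on reducible or
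nonreduced supports, the construction of Section~\ref{sec:upper} still applies,
but Remark~\ref{rem:reducible} shows that its order need not be the least one. For
factors that are not regular, Theorem~\ref{thm:singular} decides between the
growth rates $\Oh(n^{s-1})$ and $n^s$, but does not give the least order at each
level.

\begin{thebibliography}{99}

\bibitem{Matrix}
C.~\'Alvarez-Fern\'andez, G.~Ariznabarreta, J.~C. Garc\'ia-Ardila, M.~Ma\~nas and
F.~Marcell\'an, \emph{Transformation theory and Christoffel formulas for matrix
biorthogonal polynomials on the real line}, arXiv:1605.04617.

\bibitem{AM}
G.~Ariznabarreta and M.~Ma\~nas, \emph{Linear spectral transformations for
multivariate orthogonal polynomials and multispectral Toda hierarchies},
arXiv:1511.09129.

\bibitem{BDS}
J.~Baik, P.~Deift and E.~Strahov, \emph{Products and ratios of characteristic
polynomials of random Hermitian matrices}, arXiv:math-ph/0304016.

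\bibitem{Christoffel}
E.~B. Christoffel, \emph{\"Uber die Gau\ss ische Quadratur und eine
Verallgemeinerung derselben}, J. Reine Angew. Math. \textbf{55} (1858), 61--82.

\bibitem{Cohn}
P.~M. Cohn, \emph{Skew Fields: Theory of General Division Rings}, Cambridge
University Press, 1995.

\bibitem{Delvaux}
S.~Delvaux, \emph{Average characteristic polynomials for multiple orthogonal
polynomial ensembles}, arXiv:0907.0156.

\bibitem{EisenbudLinear}
D.~Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math.
\textbf{110} (1988), 541--575.

\bibitem{Eisenbud}
D.~Eisenbud, \emph{Commutative Algebra with a View Toward Algebraic Geometry},
Springer, 1995.

\bibitem{Hartshorne}
R.~Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.

\bibitem{Higman}
G.~Higman, \emph{The units of group-rings}, Proc. London Math. Soc. (2)
\textbf{46} (1940), 231--248.

\bibitem{KlV}
I.~Klep and J.~Vol\v ci\v c, \emph{Free loci of matrix pencils and domains of
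noncommutative rational functions}, Comment. Math. Helv. \textbf{92} (2017),
105--130; arXiv:1512.02648.

\bibitem{KV}
R.~Kozhan and M.~Vaktn\"as, \emph{Determinantal formulas for rational
perturbations of multiple orthogonality measures}, arXiv:2407.13961.

\bibitem{Manas}
M.~Ma\~nas, \emph{Bilateral Christoffel--Geronimus--Uvarov formulas for mixed-type
orthogonality on algebraic supports}, arXiv:2611.00457.

\bibitem{MR}
M.~Ma\~nas and M.~Rojas, \emph{Uvarov perturbations for multiple orthogonal
polynomials of the mixed type on the step-line}, arXiv:2510.13754.

\bibitem{Reutenauer}
C.~Reutenauer, \emph{Inversion height in free fields}, Selecta Math. (N.S.)
\textbf{2} (1996), 93--109.

\bibitem{SF}
E.~Strahov and Y.~V. Fyodorov, \emph{Universal results for correlations of
characteristic polynomials: Riemann--Hilbert approach}, arXiv:math-ph/0210010.

\bibitem{Uvarov}
V.~B. Uvarov, \emph{The connection between systems of polynomials that are
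orthogonal with respect to different distribution functions}, USSR Comput. Math.
Math. Phys. \textbf{9} (1969), 25--36.

\end{thebibliography}
\end{document}
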